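# Only the strict are reached: Almost sure avoidance of mixed equilibria under regularized learning with partial information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannou, Vlatakis-Gkaragkounis and Mertikopoulos proved that mixed Nash equilibria are not stochastically asymptotically stable under "follow the regularized leader" (FTRL) with oracle or bandit feedback. This leaves room for play to converge to such an equilibrium with substantial probability. We show that the probability is zero, in almost every finite $N$-player game and from every initialization. The result covers exponential weights and projection methods with any step-size $\gamma/n^p$, $0<p\le1$, and every admissible regularizer when $p\le 1/2$. For these methods, *a strategy profile is a possible limit of play if and only if it is a strict Nash equilibrium*. No linear instability is assumed. For other regularizers we need a tail condition, and we construct a non-generic game in which, without it, play does converge to a mixed equilibrium.

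## 1 Introduction

We study the following repeated interaction.

1. Each player holds a score for each action, turns the scores into a mixed strategy, and draws an action.
2. Each player sees the payoff obtained, and possibly the payoffs of the alternatives.
3. The scores are updated with a decreasing step-size, and a new round begins.

When scores are turned into strategies by a regularized best response, this is FTRL. Giannou, Vlatakis-Gkaragkounis and Mertikopoulos [8] showed that, in generic games, an equilibrium is stochastically asymptotically stable under FTRL exactly when it is strict.

The negative half of their theorem says that play leaves a small neighborhood of a mixed equilibrium with *some* positive probability, and its proof examines a single round. It does not stop play from coming back and converging. With a vanishing step-size the fluctuations of the scores die out, so noise alone does not exclude this either. Hence the question: *can play converge to a mixed equilibrium with positive probability?*

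**Our contributions.** We work with the two concrete feedback models of [8], oracle and bandit.

*a)* In almost every game, from every initialization, play almost surely either converges to a strict equilibrium or does not converge. This holds for exponential weights and for non-steep regularizers with every step-size $\gamma/n^p$, $0<p\le 1$. For other regularizers it holds under an explicit tail condition, which is automatic if $p\le1/2$.

*b)* The corresponding statement for all regularizers and all quasi-strict equilibria is false. In a four-player game with Euclidean and Tsallis regularizers, a quasi-strict mixed equilibrium attracts an open set of initializations with probability close to one.

**Related work.** We treat the two directions in turn.

**I. Strict equilibria are possible limits.** This direction is known. It is proved in [8], with rates in [9], and Boone and Mertikopoulos [3] extended it to faces that are closed under better replies. It is also known that only Nash equilibria can be limits; see the survey [14]. We include short proofs of both facts.

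**II. Possible limits are strict.** Flokas et al. [7] used volume preservation to rule out asymptotic stability of mixed equilibria in deterministic continuous time. Stronger conclusions are known when the fluctuations persist:

- D'Andrea, Gensbittel and Renault [1] treat exponential weights with oracle feedback and a *constant* step-size. They show that any limit equalizes realized payoffs on its support. See [2] for zero-sum games.
- Cauvin, Legacci and Mertikopoulos [5] show that limits are pure for a diffusion model with non-vanishing noise.
- Muthukumar, Phade and Sahai [15] exclude almost sure convergence in $2\times2$ competitive games for a class of optimal-regret rules.

For vanishing steps, the trap-avoidance theorems of Pemantle [16], Brandière and Duflo [4], and Raimond and Tarrès [18] need an eigenvalue with positive real part. FTRL has none on an open set of games, for instance near Matching Pennies. Posch [17] studied this neutral situation for an urn scheme in $2\times2$ games, where there is a constant of motion. We know of no earlier probability-zero result for general games with vanishing steps.

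**Proof techniques.** The update nearly preserves volume, so an absolutely continuous initial law cannot concentrate at a point. This says nothing about a given initialization, from which the law of play is always discrete. To close the gap, we let a second process, started from a uniform law, track the true one by slightly biasing its action draws. The bias has a small relative entropy cost. This device is a *generalized coupling*, an idea from the ergodic theory of Markov processes [10, 13].

## 2 Preliminaries

**The stage game.** Player $i\in\{1,\dots,N\}$ has a finite action set $\mathcal A_i$ and a payoff function $u_i$ on $\mathcal A=\prod_i\mathcal A_i$. Payoffs extend multilinearly to $\prod_i\Delta(\mathcal A_i)$, and we write $v_{ia}(x)=u_i(a;x_{-i})$. "Almost every game" refers to Lebesgue measure on payoffs.

**Nash equilibrium.** Let $x^*$ be a Nash equilibrium with support $S=\prod_iS_i$. It is *quasi-strict* if $v_{is}(x^*)>v_{ia}(x^*)$ whenever $s\in S_i$ and $a\notin S_i$. It is *strict* if it is also pure, and *mixed* if it is not pure.

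Put
$$E_i=\mathbb R^{S_i}/\mathbb R\mathbf 1,\qquad E=\textstyle\prod_iE_i,\qquad d=\dim E .$$
For a score or payoff vector $y$, let $[y]$ be the class of its restriction to the supported actions.

A quasi-strict equilibrium is *regular* if the map $x\mapsto[v(x)]$, from $\prod_i\Delta(S_i)$ to $E$, has invertible derivative at $x^*$. Harsanyi [12] proved that almost every game has finitely many equilibria, all regular.

## 3 Regularized learning

From an arbitrary deterministic $Y_1$, the players follow
$$X_{i,n}=Q_i(Y_{i,n}),\qquad Y_{i,n+1}=Y_{i,n}+\gamma_n\hat v_{i,n}.\tag{FTRL}$$
We write $\tau_n=\sum_{k<n}\gamma_k$, and $\mathcal F_n$ for the history before round $n$.

### 3.1 The feedback model

In round $n$ the players independently draw actions $\alpha_{i,n}\sim\hat X_{i,n}$.

**Model 1 (Oracle feedback).** $\hat X_n=X_n$ and $\hat v_n=v(\alpha_n)$.

**Model 2 (Bandit feedback).** With an exploration parameter $\varepsilon_n\in(0,1]$,
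$$\hat X_{ia,n}=(1-\varepsilon_n)X_{ia,n}+\frac{\varepsilon_n}{|\mathcal A_i|},\qquad \hat v_{ia,n}=\frac{\mathbb 1\{\alpha_{i,n}=a\}}{\hat X_{ia,n}}\,u_i(\alpha_n).$$

Unless stated otherwise, we assume that for some $p\in(0,1]$ and $q\in(0,1)$,
$$\gamma_n=\Theta(n^{-p}),\qquad \varepsilon_n\to0,\qquad \varepsilon_n=\Omega(n^{-q}).\tag{S}$$
The summability assumptions of [8] are not imposed.

### 3.2 Regularization

As in [8],
$$Q_i(y)=\arg\max_{x\in\Delta(\mathcal A_i)}\Big\{\langle y,x\rangle-\sum_a\theta_i(x_a)\Big\},$$
where $\theta_i$ is continuous on $[0,1]$, is $C^2$ on $(0,1]$, and has $\inf\theta_i''>0$. In particular, $Q_i$ is Lipschitz.

The weight of an action whose score lags by $t$ is bounded by
$$\psi_i(t)=\sup\{x\in(0,1]:\theta_i'(x)\le\theta_i'(1)-t\},\qquad\sup\emptyset=0 .$$
Player $i$ satisfies the *tail condition* if
$$\sum_n\psi_i(c\tau_n)^2<\infty\quad\text{for all }c>0.\tag{T}$$
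This holds for every regularizer if $p\le1/2$ (Lemma A.1).

**Example 1 (Non-steep kernels).** If $\theta'(0^+)>-\infty$, as for the projection method $\theta(x)=x^2/2$, then $\psi(t)=0$ for large $t$. So (T) holds for all $p$.

**Example 2 (Exponential weights).** For $\theta(x)=x\log x$ we have $\psi(t)=e^{-t}$ for $t\ge0$. So (T) holds for $p<1$.

**Example 3 (Tsallis entropy).** For $\theta(x)=-x^\kappa/\kappa$ with $0<\kappa<1$, we have $\psi(t)=(1+t)^{-1/(1-\kappa)}$ for $t\ge0$. So (T) holds for $p<(1+\kappa)/2$.

## 4 Analysis and Results

### 4.1 Attainability

**Definition 1.** A profile $x^*$ is *attainable* if $\mathbb P(X_n\to x^*)>0$ for some $Y_1$. Otherwise it is *avoided*.

At a mixed equilibrium $x^*$, the profile $\alpha\in S$ produces the signal $V^*(\alpha)\in E$ given by
$$V^*(\alpha)=[v(\alpha)]\ \ \text{(Model 1)},\qquad V^*(\alpha)=\Big(\frac{u_i(\alpha)}{x^*_{i\alpha_i}}[e_{\alpha_i}]\Big)_i\ \ \text{(Model 2)},$$
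where $e_a$ denotes a coordinate vector.

**Definition 2.** The noise at $x^*$ is *non-degenerate* if the covariance of $V^*(\alpha)$, for $\alpha\sim x^*$, is positive definite.

In almost every game this holds at every mixed equilibrium, in both models (Appendix C.3).

### 4.2 Main Results

> **Main Theorem.** The following holds in almost every game. Run (FTRL) in either model with $\gamma_n=\gamma/n^p$ and $\varepsilon_n=\varepsilon/n^q$, where $0<p\le1$ and $0<q<1$. Suppose that all players use exponential weights, or that all satisfy (T). Then
> $$x^*\text{ is a strict Nash equilibrium}\iff x^*\text{ is attainable}.$$
> Moreover, from every initialization, almost surely, $X_n$ either converges to a strict equilibrium or does not converge.

It follows from two statements that apply to any finite game.

**Theorem 1.** *Let $x^*$ be a quasi-strict mixed equilibrium with non-degenerate noise. Suppose that (T) holds for each player with $S_i\ne\mathcal A_i$. Then $x^*$ is avoided. If $p\le1/2$, there is a neighborhood $U$ of $x^*$ such that, almost surely, $X_n\notin U$ infinitely often.*

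**Theorem 2.** *Suppose that all players use exponential weights, with $\gamma_n=\gamma/n$ and $\varepsilon_n=\varepsilon/n^q$. Then every quasi-strict mixed equilibrium with non-degenerate noise is avoided.*

For interior equilibria and oracle feedback, no genericity is needed.

**Corollary 1.** *In Model 1, suppose that some player's payoff depends on that player's own action. Then every fully mixed equilibrium is avoided, for all regularizers.*

One would like to delete (T) from Theorem 1. This is impossible, even under the summability assumptions of [8].

**Theorem 3.** *There are a $2\times2\times2\times2$ game, regularizers as in Section 3.2, a quasi-strict mixed equilibrium $x^*$ with non-degenerate noise, and a nonempty open set of initial scores with the following property. In Model 2 with $\gamma_n=\gamma/n$ and $\varepsilon_n=\gamma/\sqrt n$,*
$$\mathbb P(X_n\to x^*)\ge1-O(\sqrt\gamma)\qquad\text{as }\gamma\to0 .$$

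With two players and oracle feedback, (T) and (S) can both be dropped at the price of a null set of initializations.

**Theorem 4.** *Let $x^*$ be a regular mixed equilibrium of a two-player game. In Model 1, take any regularizers and any step-sizes with $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$. Then $\mathbb P(X_n\to x^*)=0$ for Lebesgue-almost every $Y_1$.*

*Remark.* Avoidance does not follow from the abstract feedback assumptions (A1)–(A3) of [8]. Take actions $\pm1$, payoffs $u_1=u_2=-\alpha_1\alpha_2/2$, exponential weights, and equal initial scores. Give both players their exact payoff difference plus the *same* random sign $\xi_n$. Their common score difference obeys $z_{n+1}=z_n+\gamma_n(\xi_n-\tanh(z_n/2))$. For $p>1/2$, this Robbins–Monro scheme converges almost surely to the mixed equilibrium.

## 5 Our Techniques

### 5.1 An avoidance principle

Consider a Markov chain on $\mathbb R^d$, $d\ge1$. In state $z$ at time $n$, it draws $\alpha$ from a law $\pi_n(\cdot|z)$ on a finite set and moves to
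$$T_{n,\alpha}(z)=z+\gamma_nV_n(z,\alpha),\qquad\gamma_n=\Theta(n^{-p}).$$
We call it the *comparison chain* and write $P_n$ for its transition operator. Let $B_r$ be the open ball of radius $r$ about $0$. We assume the following for large $n$.

- **(H1)** $V_n$ and $\pi_n$ are bounded and Lipschitz in $z$, uniformly in $n$.
- **(H2)** $V_n(z,\cdot)\to V^*$ and $\pi_n(\cdot|z)\to\pi^*$ as $(n,z)\to(\infty,0)$. The covariance $\Sigma$ of $V^*$ under $\pi^*$ is positive definite.
- **(H3)** For some $r_0,C>0$, we have $\int P_ng\le(1+C\gamma_n^2)\int g$ for all Borel $g\ge0$ vanishing outside $B_{r_0}$.

**Proposition 1.** *Let $Z_n$ be adapted to a filtration of finite $\sigma$-fields $\mathcal F_n$, and suppose that*
$$Z_{n+1}=Z_n+\gamma_n\big(V_n(Z_n,a_n)+\eta_n\big).\tag{1}$$
*Here $a_n$ and $\eta_n$ are $\mathcal F_{n+1}$-measurable, and $a_n$ has conditional law $\pi_n(\cdot|Z_n)$. Suppose also that*
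$$|\mathbb E[\eta_n|\mathcal F_n]|^2+\gamma_n\mathbb E[|\eta_n|^2|\mathcal F_n]\le C_0\gamma_n^2+\beta_n\tag{2}$$
*for a constant $C_0$ and adapted $\beta_n\ge0$. Then*
$$\mathbb P\big(Z_n\to0,\ \textstyle\sum\beta_n<\infty\big)=0 .$$
*If $p\le1/2$, then $\mathbb P(\limsup|Z_n|<\rho,\ \sum\beta_n<\infty)=0$ for some $\rho>0$.*

The proof, in Appendix B, has two steps.

**Step 1: Dispersion.** Started from a uniform law, the comparison chain is unlikely to end in a tiny ball. If $\sum\gamma_n^2=\infty$, it is also unlikely to stay in a small one.

**Step 2: Tracking.** If $Z_n$ were likely to converge, we could steer the comparison chain along it. The relative entropy cost of steering is $O(1+\sum\gamma_n^2)$, which is too little to force the unlikely events of Step 1.

### 5.2 Application to FTRL

We take $Z_n=[Y_n]$ and compare it with learning restricted to the support of $x^*$. In Model 1, (H3) comes from an exact first-order cancellation. In Model 2, we replace each importance-weighted jump by a short flow, and Lebesgue measure becomes exactly invariant. The unsupported actions produce the error $\eta_n$, which (T) controls.

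Some control of this error is needed. Volume is preserved only in the space of *all* scores, so the supported scores can contract while an unsupported score spreads out. Theorem 3 exploits this.

## 6 Discussion

For exponential weights and projection methods, our results identify the possible limits of play in almost every game, over the whole range of power-law step-sizes.

Two questions remain open. The first is whether the Main Theorem holds without (T), for example for the Tsallis kernel with $\kappa=1/2$ and $p\ge3/4$. Only partially mixed equilibria are at issue. Theorem 3 does not settle this, because its equilibrium is not regular, and Theorem 4 is only a partial answer. The second is whether avoidance from *every* initialization holds for step-sizes that are not comparable to a power of $n$.

## Appendix A. Choice maps and scores

Throughout the appendices, $c$ and $C$ are positive constants that may change from line to line. Let $\bar Q_i\colon E_i\to\Delta(S_i)$ be the choice map with the maximization restricted to $\Delta(S_i)$.

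**Lemma A.1.** *Dropping the player index:*

*(a) $Q_a(y)\le\psi(y_b-y_a)$ for $a\neq b$.*

*(b) $\|Q(y)-\bar Q([y])\|_1=2\sum_{a\notin S}Q_a(y)$.*

*(c) $\int_0^\infty\psi<\infty$, and (T) holds if $p\le1/2$.*

*Proof.* Let $\varphi(t)=\arg\max_{x\in[0,1]}\{tx-\theta(x)\}$, which is nondecreasing. There are multipliers $\lambda,\bar\lambda$ with $Q_a=\varphi(y_a-\lambda)$ for all $a$, and $\bar Q_a=\varphi(y_a-\bar\lambda)$ for $a\in S$.

(a) If $Q_a>0$, then $\theta'(Q_a)\le y_a-\lambda$. Also $Q_b<1$, so $y_b-\lambda\le\theta'(1)$. Hence $\theta'(Q_a)\le\theta'(1)-(y_b-y_a)$.

(b) The differences $\bar Q_a-Q_a$, $a\in S$, all have the same sign. Their sum is $\sum_{a\notin S}Q_a$.

(c) We have $\int_0^\infty\psi=\int_0^1(\theta'(1)-\theta'(x))\,dx<\infty$, since $\theta$ is continuous at $0$. As $\psi$ is nonincreasing, $t\psi(t)$ is bounded. If $p\le1/2$, then $\tau_n=\Omega(\sqrt n)$, and
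$$\sum_{n\ge1}\psi(c\sqrt n)^2\le\int_0^\infty2t\,\psi(ct)^2\,dt<\infty.\qquad\square$$

**Lemma A.2.** *Under (S), in either model:*

*(a) Almost surely, if $X_n$ converges, its limit is a Nash equilibrium.*

*(b) Strict equilibria are attainable.*

*(c) If $x^*$ is quasi-strict, there are $c>0$ and a neighborhood $U$ of $x^*$ with the following property. Almost surely on $\{X_n\in U\text{ eventually}\}$, we have $Y_{is,n}-Y_{ia,n}\ge c\tau_n$ for all $s\in S_i$, $a\notin S_i$ and large $n$.*

*Proof.* Write $\hat v_n=v(X_n)+b_n+U_n$, where $b_n=v(\hat X_n)-v(X_n)$ tends to zero uniformly. Then $U_n$ is a martingale difference with $\mathbb E|U_n|^2\le Cn^q$. Since $\gamma_n/\tau_{n+1}=O(1/n)$,
$$\sum_n\gamma_n^2n^q/\tau_{n+1}^2<\infty.\tag{3}$$
The martingale strong law [11] gives $Y_n=\sum_{k<n}\gamma_kv(X_k)+o(\tau_n)$ almost surely. This proves (c).

For (a), suppose that $X_n\to x$ and $v_{ib}(x)>v_{ia}(x)$. Then $Y_{ib,n}-Y_{ia,n}\to\infty$, so $x_{ia}=0$ by Lemma A.1(a).

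For (b), let $x^*=(s_i)_i$ be strict. Choose $c>0$ and a neighborhood $U$ on which $v_{is_i}-v_{ia}\ge3c$ for all $a\ne s_i$. By Lemma A.1(a), there is $R_0$ such that $X_n\in U$ whenever all gaps $Y_{is_i,n}-Y_{ia,n}$ are at least $R_0$.

For large $R$, the accumulated bias in each gap is at most $R+c\tau_n$ for all $n$. By the Hájek–Rényi inequality, the same holds for the accumulated noise, outside an event of probability at most
$$C\sum_n\frac{\gamma_n^2n^q}{(R+c\tau_{n+1})^2}.$$
This bound does not depend on $Y_1$, and it tends to $0$ as $R\to\infty$ by (3). Start with all gaps at least $R_0+2R$. Outside the exceptional event, induction shows that all gaps at time $n$ are at least $R_0+c\tau_n$. Hence $X_n\to x^*$. $\square$

## Appendix B. Proof of Proposition 1

We take $\rho$ small, then $m$ large, and then a horizon $M>m$. Put $G=\sum_{n=m}^{M-1}\gamma_n^2$. **No constant in this appendix depends on $\rho$, $m$ or $M$.**

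### B.1 Dispersion

**Lemma B.1.** *Let $\mathbb P'$ be the law of the comparison chain $Z'$, started at time $m$ uniformly on a ball of radius $r$. Let $F$ be the event that $Z'_n\in B_{2\rho}$ for $m\le n\le M$. Then*
$$\mathbb P'(F,\ |Z'_M|\le\delta)\le e^{CG}(\delta/r)^d,\tag{4}$$
$$\mathbb P'(F)\le(2\rho/r)^{d/2}e^{-cG/\rho^2}.\tag{5}$$

*Proof.* Let $\chi$ be the indicator of $B_{2\rho}$. For a Borel set $B$, the probability $\mathbb P'(F,\ Z'_M\in B)$ is the average over the starting ball of
$$\chi P_m\,\chi P_{m+1}\cdots\chi P_{M-1}(\chi\mathbb 1_B).$$
So (4) follows from (H3). By Cauchy–Schwarz, (5) follows once we show that
$$\|P_ng\|_2\le e^{-c\gamma_n^2/\rho^2}\|g\|_2\quad\text{for }g\in L^2\text{ vanishing outside }B_{2\rho}.\tag{6}$$

By (H2), there are $\alpha,\alpha'\in\operatorname{supp}\pi^*$ with $e=V^*(\alpha)-V^*(\alpha')\ne0$. For large $n$, the map $T_{n,\alpha}$ is a bi-Lipschitz bijection with Jacobian $J_\alpha=1+O(\gamma_n)$, and $g_\alpha=g\circ T_{n,\alpha}$ vanishes outside $B_{3\rho}$. The same holds for $\alpha'$.

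The conditional variance satisfies
$$P_n(g^2)-(P_ng)^2\ge\pi_n(\alpha|\cdot)\,\pi_n(\alpha'|\cdot)\,(g_\alpha-g_{\alpha'})^2 .$$
Integrating, and using (H2) and (H3), we get
$$\|P_ng\|_2^2\le(1+C\gamma_n^2)\|g\|_2^2-c\|g_\alpha-g_{\alpha'}\|_2^2.\tag{7}$$

To bound the last term, consider
$$I=\int\langle e,z\rangle\,(g_{\alpha'}^2J_{\alpha'}-g_\alpha^2J_\alpha)\,dz=\int\big\langle e,\;T_{n,\alpha'}^{-1}y-T_{n,\alpha}^{-1}y\big\rangle\,g(y)^2\,dy .$$
We have $T_{n,\alpha}^{-1}y=y-\gamma_nV_n(T_{n,\alpha}^{-1}y,\alpha)$. So the second expression and (H2) give $I\ge\frac12|e|^2\gamma_n\|g\|_2^2$. The first expression gives
$$I\le C\rho\big(\|g_\alpha-g_{\alpha'}\|_2\|g\|_2+\gamma_n\|g\|_2^2\big).$$
For small $\rho$, it follows that $\|g_\alpha-g_{\alpha'}\|_2\ge c\gamma_n\|g\|_2/\rho$. Substituting in (7), with $\rho$ small, yields (6). $\square$

### B.2 Tracking

Condition on an atom of $\mathcal F_m$ on which $|Z_m|<\rho$. Put $r=m^{-p/2}$, and let $\mathbb P'$ be as in Lemma B.1, with the starting ball centered at $Z_m$.

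**Lemma B.2.** *On an extension of the probability space there is a process $Z'$ with the following properties. Put $D_n=Z'_n-Z_n$, and let $\sigma$ be the first $n\ge m$ at which*
$$|Z_n|\ge\rho,\quad\text{or}\quad|D_n|\ge\rho,\quad\text{or}\quad\textstyle\sum_{k=m}^n\beta_k>1 .$$
*Then*
$$\mathbb E\big[(M\wedge\sigma)^p\,|D_{M\wedge\sigma}|^2\big]\le C(1+G).\tag{8}$$
*Moreover, every event $F'$ determined by $Z'_m,\dots,Z'_M$ satisfies*
$$\mathbb P(F')\ge\tfrac12\quad\Longrightarrow\quad\mathbb P'(F')\ge e^{-C_1(1+G)}.\tag{9}$$

*Proof.* **Construction.** Let $\bar V$ be the mean of $V^*$ under $\pi^*$, and put
$$w(\alpha)=\pi^*(\alpha)\,\Sigma^{-1}\big(V^*(\alpha)-\bar V\big).$$
Then $\sum_\alpha w(\alpha)=0$ and $\sum_\alpha V^*(\alpha)w(\alpha)^\top=I_d$.

Let $L$ be a common Lipschitz constant of the drifts $f_n(z)=\sum_\alpha\pi_n(\alpha|z)V_n(z,\alpha)$. Fix $K$ such that $(K-2L-2)\gamma_n\ge2n^{-p}$ for all $n$. This choice precedes that of $\rho$.

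Draw $Z'_m$ uniformly from the starting ball and set $Z'_{n+1}=T_{n,a'_n}(Z'_n)$. Here $a'_n$ has conditional law
$$\tilde\pi_n(\alpha)=\pi_n(\alpha|Z'_n)-K\langle w(\alpha),D_n\rangle\,\mathbb 1\{n<\sigma\}.$$
For small $\rho$ and large $m$, this is a probability vector with the same support as $\pi_n(\cdot|Z'_n)$.

We draw $a'_n$ from a maximal coupling with $a_n$, using fresh independent randomness. This leaves the conditional law of $(a_n,\eta_n)$ unchanged. Write $\mathbb E_n$ and $\mathbb P_n$ for conditioning on the enlarged past.

**Tracking error.** Let $n<\sigma$. We have $D_{n+1}=D_n+\gamma_n\Delta_n$, where
$$\Delta_n=V_n(Z'_n,a'_n)-V_n(Z_n,a_n)-\eta_n .$$
By (H2), the matrix $\sum_\alpha V_n(Z'_n,\alpha)w(\alpha)^\top$ is within $1/2$ of $I_d$ in operator norm. Therefore
$$\langle D_n,\mathbb E_n\Delta_n\rangle\le(L-K/2)|D_n|^2+|D_n|\,|\mathbb E_n\eta_n| .$$
Also $\mathbb P_n(a'_n\ne a_n)\le C|D_n|$, so
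$$\mathbb E_n|\Delta_n|^2\le C\big(|D_n|+\mathbb E_n|\eta_n|^2\big).$$

Expand $|D_{n+1}|^2$. Use (2), together with $2|D_n||\mathbb E_n\eta_n|\le|D_n|^2+|\mathbb E_n\eta_n|^2$ and $C\gamma_n|D_n|\le|D_n|^2+C^2\gamma_n^2$. This gives
$$\mathbb E_n|D_{n+1}|^2\le(1-2n^{-p})|D_n|^2+C\gamma_n(\gamma_n^2+\beta_n).$$
Since $n^p\le(n+1)^p\le n^p+1$, it follows that
$$\mathbb E_n\big[(n+1)^p|D_{n+1}|^2\big]\le n^p|D_n|^2-|D_n|^2+C(\gamma_n^2+\beta_n).$$
Now $m^p|D_m|^2\le1$ and $\sum_{m\le n<\sigma}\beta_n\le1$. Summing gives
$$\mathbb E\big[(M\wedge\sigma)^p|D_{M\wedge\sigma}|^2\big]+\mathbb E\sum_{m\le n<M\wedge\sigma}|D_n|^2\le C(1+G),\tag{10}$$
which contains (8).

**Entropy cost.** Reweight $\mathbb P$ by $\prod_{n=m}^{M-1}\pi_n(a'_n|Z'_n)/\tilde\pi_n(a'_n)$. Under the new measure, $Z'$ has law $\mathbb P'$ up to time $M$. The relative entropy of $\mathbb P$ with respect to the new measure is
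$$\mathcal K=\sum_{n=m}^{M-1}\mathbb E\,\mathrm{KL}\big(\tilde\pi_n\,\|\,\pi_n(\cdot|Z'_n)\big).$$
Each divergence is at most the corresponding $\chi^2$-divergence, hence at most $C|D_n|^2\mathbb 1\{n<\sigma\}$. So $\mathcal K\le C(1+G)$ by (10). The data-processing inequality gives
$$\mathbb P(F')\log\frac1{\mathbb P'(F')}\le\mathcal K+\log2,$$
and (9) follows. $\square$

### B.3 Conclusion

Fix $\rho$ so small that both lemmas apply and $c/\rho^2\ge C_1+d$, with $c$ as in (5). Let $\Omega_0$ be the first event in Proposition 1 if $p>1/2$, and the second if $p\le1/2$. Suppose that $\mathbb P(\Omega_0)>0$.

The events
$$H_m=\Omega_0\cap\Big\{|Z_n|<\rho\text{ for all }n\ge m,\ \ \sum_{n\ge m}\beta_n\le1\Big\}$$
increase to $\Omega_0$. Apply Lévy's zero–one law to one of them with positive probability. For every large $m$, this gives an atom of $\mathcal F_m$ on which $H_m$ has conditional probability at least $0.9$. Apply Lemma B.2 on this atom.

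On $H_m$, the event $\sigma\le M$ forces $|D_\sigma|\ge\rho$. So (8) gives
$$\mathbb P(H_m,\ \sigma>M)\ge0.9-\frac{C(1+G)}{m^p\rho^2}.\tag{11}$$
Note that $\{\sigma>M\}\subseteq F$.

**Case $p>1/2$.** Fix $m$ so large that, for all $M$, we have $G\le1$ and the right side of (11) is at least $0.8$. Let $\delta>0$. On $H_m$ we have $Z_M\to0$. By (8), $\mathbb P(\sigma>M,\ |D_M|>\delta/2)\to0$ as $M\to\infty$.

Hence $\mathbb P(F,\ |Z'_M|\le\delta)\ge1/2$ for large $M$. By (9) and (4),
$$e^{-2C_1}\le e^{C}(\delta/r)^d .$$
This is false for small $\delta$.

**Case $p\le1/2$.** Since $\sum\gamma_n^2=\infty$, we can choose $M$ with $\log m\le G\le1+\log m$. For large $m$, (11) gives $\mathbb P(F)\ge1/2$. By (9) and (5),
$$e^{-C_1}\le(2\rho\,m^{p/2})^{d/2}e^{-dG}\le(2\rho)^{d/2}m^{pd/4-d}.$$
This is false for large $m$. $\square$

## Appendix C. Proof of avoidance of mixed equilibria

Let $z^*=\big([(\theta_i'(x^*_{ia}))_{a\in S_i}]\big)_i$, and translate $E$ so that $z^*$ is the origin. Near $z^*$, the map $\bar Q$ is the $C^1$ inverse of $x\mapsto[\theta'(x)]$.

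Put $Z_n=[Y_n]$. When $X_n$ is near $x^*$, the first-order conditions give $Z_n=[\theta'(X_n)]$. So $Z_n$ is close to $z^*$ when $X_n$ is close to $x^*$.

### C.1 The comparison chains

**Model 1.** For $\alpha\in S$, set
$$\pi(\alpha|z)=\prod_i\bar Q_{i\alpha_i}(z_i),\qquad V(z,\alpha)=[v(\alpha)].$$
Conditions (H1) and (H2) are immediate. For (H3), translation invariance gives
$$\int P_ng=\int g(y)\sum_{\alpha\in S}\prod_i\bar Q_{i\alpha_i}\big(y_i-\gamma_n[v_i(\alpha)]\big)\,dy .$$
Write the $i$-th factor as $\bar Q_{i\alpha_i}(y_i)+\delta_i(\alpha)$, where $\delta_i=O(\gamma_n)$. Since $v_i(\alpha)$ does not depend on $\alpha_i$, we have $\sum_{\alpha_i}\delta_i(\alpha)=0$. So in the expanded product, the terms with exactly one factor $\delta_i$ sum to zero. Thus, uniformly in $y$,
$$\sum_{\alpha\in S}\prod_i\bar Q_{i\alpha_i}\big(y_i-\gamma_n[v_i(\alpha)]\big)=1+O(\gamma_n^2).\tag{12}$$

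**Model 2.** For $\alpha\in\mathcal A$, set
$$p_{ia,n}(z_i)=(1-\varepsilon_n)\bar Q_{ia}(z_i)+\frac{\varepsilon_n}{|\mathcal A_i|},\qquad\pi_n(\alpha|z)=\prod_ip_{i\alpha_i,n}(z_i).$$
Near $z^*$, define a $C^1$ vector field $W_{n,\alpha}$ with $i$-th block
$$\frac{u_i(\alpha)}{p_{i\alpha_i,n}(z_i)}[e_{\alpha_i}]\quad\text{if }\alpha_i\in S_i,\qquad 0\quad\text{otherwise}.$$
Let $T_{n,\alpha}$ be its time-$\gamma_n$ flow. Then $V_n(\cdot,\alpha)=W_{n,\alpha}+O(\gamma_n)$ is uniformly Lipschitz on a small closed ball. Extend $V_n$ to $E$ by composing with the projection onto that ball. Conditions (H1) and (H2) hold.

The $i$-th block of $\pi_n(\alpha|z)W_{n,\alpha}(z)$ does not depend on $z_i$. This field therefore has zero divergence, and by Liouville's theorem $T_{n,\alpha}$ preserves the measure $\pi_n(\alpha|z)\,dz$. Summing over $\alpha$ gives $\int P_ng=\int g$ for $g$ supported near $z^*$. This is (H3).

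### C.2 Proof of Theorem 1 and Corollary 1

Let $\ell_n=\sum_i\sum_{a\notin S_i}X_{ia,n}$. By Lemma A.1(b), the conditional law of $\alpha_n$ is within $C\ell_n$ of $\pi_n(\cdot|Z_n)$ in total variation. Draw $a_n\sim\pi_n(\cdot|Z_n)$ from a maximal coupling with $\alpha_n$, and add it to the filtration. Define $\eta_n$ by (1), that is, $\eta_n=[\hat v_n]-V_n(Z_n,a_n)$.

Suppose that $n$ is large and $X_n$ is in a small neighborhood $U$ of $x^*$. Then $\hat X_{ia,n}$ is bounded below for $a\in S_i$, so $|\eta_n|\le C$. On $\{a_n=\alpha_n\}$ we have $|\eta_n|\le C(\ell_n+\gamma_n)$. Hence
$$|\mathbb E[\eta_n|\mathcal F_n]|\le C(\ell_n+\gamma_n),\qquad\mathbb E[|\eta_n|^2|\mathcal F_n]\le C(\ell_n+\gamma_n^2).$$
At these times (2) holds with $\beta_n=C\ell_n^2$. At all other times, let $\beta_n$ be the left side of (2).

By Lemmas A.1(a) and A.2(c) and condition (T), $\sum\beta_n<\infty$ almost surely on $\{X_n\in U\text{ eventually}\}$. Proposition 1 gives both claims of Theorem 1. $\square$

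For Corollary 1, let $E'$ be the span of $\{[v(\alpha)]:\alpha\in\mathcal A\}$, which is nonzero by hypothesis. The process $Z_n$ stays in $Z_1+E'$, so we may assume that this affine space contains $z^*$.

Under $x^*$, the vector $[v(\alpha)]$ has mean zero and its values span $E'$. Its covariance is therefore positive definite on $E'$. Identity (12) is pointwise, so it gives (H3) for Lebesgue measure on $Z_1+E'$. Apply Proposition 1 on this space with $\eta_n=0$. $\square$

### C.3 Proof of the Main Theorem

By [12], we may assume that there are finitely many equilibria, all regular. We check non-degeneracy at a mixed equilibrium $x^*$.

In Model 1, suppose that a nonzero linear functional of $[v(\alpha)]$ is constant on $S$. By multilinearity, the same functional of $[v(x)]$ is constant on $\prod_i\Delta(S_i)$. This contradicts regularity.

In Model 2, add a constant $t$ to all payoffs. The equilibria are unchanged, and $V^*(\alpha)$ increases by $t\,([e_{\alpha_i}]/x^*_{i\alpha_i})_i$. The blocks of this last vector are independent. A nonzero functional on $E_i$ is a vector $\lambda\neq0$ with $\sum_a\lambda_a=0$, and its value on the $i$-th block has variance $\sum_a\lambda_a^2/x^*_{ia}>0$.

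So the determinant of the covariance of $V^*$ is a polynomial in $t$ with positive leading coefficient, and it vanishes for finitely many $t$. The set of games having an equilibrium with degenerate noise is semialgebraic, hence measurable. It is null by Fubini's theorem.

Outside these null sets, each of the finitely many non-strict equilibria is avoided, by Theorem 1 or Theorem 2. Lemma A.2(a) and (b) complete the proof. $\square$

### C.4 Proof of Theorem 4

Draw the initial score differences from a bounded, everywhere positive density. Apply (12) with $\mathcal A$ in place of $S$. Since $\sum\gamma_n^2<\infty$, the density of the score differences stays bounded uniformly in $n$.

Fix $s_i\in S_i$. With two players, regularity makes the affine map $x_{-i}\mapsto[v_i(x)]$ injective on $\Delta(S_{-i})$. So for each $a\notin S_i$ there are a linear functional $\lambda_{ia}$ and a constant $c_{ia}$ with
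$$v_{ia}(\alpha)-v_{is_i}(\alpha)=\lambda_{ia}([v_i(\alpha)])-c_{ia}\qquad(\alpha\in S).$$
Put
$$R_{ia,n}=Y_{ia,n}-Y_{is_i,n}-\lambda_{ia}(Z_{i,n})+c_{ia}\tau_n .$$
Its increments are $O(\gamma_n\mathbb 1\{\alpha_n\notin S\})$.

Lemma A.2(c) remains valid, since the noise martingale now converges. Together with Lemma A.1(a) and (c), it gives $\sum\gamma_n\ell_n<\infty$ on $\{X_n\to x^*\}$. By the conditional Borel–Cantelli lemma, $R_n$ is almost surely bounded on this event.

The pair $(Z_n,R_n)$ is a volume-preserving affine image of the score differences. Hence, for all $K,\delta>0$,
$$\mathbb P\big(X_n\to x^*,\ \sup_n|R_n|\le K\big)\le\liminf_n\mathbb P\big(|Z_n-z^*|\le\delta,\ |R_n|\le K\big)\le C_K\delta^d .$$
Let $\delta\to0$, then $K\to\infty$, and apply Fubini's theorem. $\square$

## Appendix D. Proof of Theorem 2

Fix $s_i\in S_i$, and put $\mu_{ia,n}=\exp(Y_{ia,n}-Y_{is_i,n})$ for $a\notin S_i$. Let $\nu_n=(\mu_n,\varepsilon_n)$, omitting $\varepsilon_n$ in Model 1, and let $\zeta_n=(Z_n,\nu_n)$. On $\{X_n\to x^*\}$ we have $\zeta_n\to0$. By Lemma A.2(c), almost surely on this event,
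$$|\nu_n|=O(n^{-c}).\tag{13}$$

Near $0$, the profile $\hat X_n$ is a smooth function $\hat x(\zeta_n)$. Define a smooth field $F$ near $0$ by
$$\dot z=[v(\hat x)],\qquad\dot\mu_{ia}=\mu_{ia}\big(v_{ia}(\hat x)-v_{is_i}(\hat x)\big),\qquad\dot\varepsilon=-(q/\gamma)\,\varepsilon .$$
Write $\Delta$ for the one-step increment. For $\zeta_n$ near $0$ and large $n$,
$$|\Delta\zeta_n|\le C\gamma_n,\qquad\mathbb E[\Delta\zeta_n|\mathcal F_n]=\gamma_nF(\zeta_n)+O(\gamma_n^2),\qquad\mathbb E[|\Delta\nu_n|^2|\mathcal F_n]\le C\gamma_n^2|\nu_n|.\tag{14}$$

Only the $\mu$-coordinates in Model 2 need comment. There $\Delta\mu_{ia,n}=\mu_{ia,n}(e^\delta-1)$, where $\delta=\gamma_n(\hat v_{ia,n}-\hat v_{is_i,n})$. We have
$$|\delta|\le C\gamma_n/\hat X_{ia,n}\le C\gamma_n/\varepsilon_n\to0,\qquad\mathbb E[\delta^2|\mathcal F_n]\le C\gamma_n^2/\hat X_{ia,n},\qquad\mu_{ia,n}\le C\hat X_{ia,n}.$$
These bounds give (14).

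Let $f(z)=[v(\bar Q(z))]$ and $A=Df(0)$. The matrix $DF(0)$ is block upper triangular. Its diagonal blocks are $A$ and a negative diagonal matrix. Since $f_i$ does not depend on $z_i$, we have $\operatorname{tr}A=0$. So there are two cases.

**Case 1: $A$ has an eigenvalue with positive real part.** We use the following special case of Raimond and Tarrès [18, Theorem 2.2.4].

> Let $\zeta_{n+1}=\zeta_n+\gamma_n(F(\zeta_n)+\xi_n+r_n)$, with $\sum\gamma_n^2<\infty$, adapted remainders $r_n$, and square-integrable martingale differences $\xi_n$. Let $F$ be $C^2$ near $0$, with $F(0)=0$, and let $DF(0)$ have an eigenvalue with positive real part. Write $\xi_n^+$ for the spectral projection of $\xi_n$ onto the unstable subspace. Suppose that, almost surely on $\{\zeta_n\to0\}$, the sequences $|\xi_n|$ and $\mathbb E[|\xi_n|^3|\mathcal F_n]$ are bounded, $\sum|r_n|^2<\infty$, and $\liminf\mathbb E[|\xi_n^+|^2|\mathcal F_n]>0$. Then $\mathbb P(\zeta_n\to0)=0$.

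The boundedness and remainder conditions follow from (14). On $\{\zeta_n\to0\}$, the conditional covariance of $\xi_n$ tends to $\operatorname{diag}(\Sigma,0)$, with $\Sigma$ positive definite. The unstable subspace lies in $E\times\{0\}$, so the last condition holds too.

**Case 2: the spectrum of $A$ lies on the imaginary axis.** We remove the influence of $\nu$ by the classical asymptotic-phase construction [6]. We claim that there is a $C^2$ map $\Psi$, defined near $0$, with
$$\Psi(z,0)=z,\qquad D\Psi\cdot F=f\circ\Psi.\tag{15}$$

The $\nu$-components of $F$ have the form $\nu_jg_j(\zeta)$, with $g_j(0)\le-2c_0<0$. Fix $\kappa>0$ small compared with $c_0$. Choose an inner product on $E$ with $|\langle Az,z\rangle|\le\kappa|z|^2$. Scale the norm on $\nu$ so that the off-diagonal block of $DF(0)$ has norm at most $\kappa$.

Now cut off the nonlinear part of $F$ outside a small ball. We keep the name $F$, and let $f(z)$ be its $z$-component at $(z,0)$. Then $g_j\le-c_0$ and $\|DF-DF(0)\|\le\kappa$ everywhere, and all higher derivatives are bounded.

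Let $\Phi_t$ and $\phi_t$ be the flows of $F$ and $f$, and write $\Phi_t(\zeta)=(z(t),\nu(t))$. By Grönwall's inequality, the derivatives of orders one to three of $\Phi_t$ and $\phi_{-t}$ are $O(e^{C\kappa t})$ for $t\ge0$, with $C$ an absolute constant. Moreover,
$$\nu_j(t)=\nu_j(0)\exp\int_0^tg_j(\Phi_s\zeta)\,ds .$$
So $\nu(t)$ is $O(e^{(C\kappa-c_0)t})$ in $C^2$, as a function of $\zeta$ near $0$.

Write $\dot z=f(z)+B(\zeta)\nu$, where $B$ and its derivatives are bounded. Then
$$\frac d{dt}\phi_{-t}(z(t))=D\phi_{-t}(z(t))\,B(\Phi_t\zeta)\,\nu(t).$$
For small $\kappa$, the right side decays exponentially in $C^2$. Hence $\Psi(\zeta)=\lim_{t\to\infty}\phi_{-t}(z(t))$ exists and is $C^2$. It satisfies $\Psi(z,0)=z$ and $\Psi\circ\Phi_t=\phi_t\circ\Psi$, which proves (15).

Extend $\Psi$ arbitrarily away from $0$, and put $\tilde Z_n=\Psi(\zeta_n)$. Near $0$, Taylor's formula with (14) and (15) gives $\tilde Z_n=Z_n+O(|\nu_n|)$ and
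$$\mathbb E[\Delta\tilde Z_n|\mathcal F_n]=\gamma_nf(\tilde Z_n)+O(\gamma_n^2),\qquad\Delta\tilde Z_n=\gamma_n[\hat v_n]+O\big(\gamma_n|\nu_n|+|\Delta\nu_n|+\gamma_n^2\big).$$

Use the comparison chain of Appendix C.1 with zero exploration. Its drift is $f+O(\gamma_n)$. Couple $a_n\sim\pi_n(\cdot|\tilde Z_n)$ maximally with $\alpha_n$, so that they differ with probability $O(|\nu_n|)$. Then $\tilde Z_n$ satisfies (1) with
$$\mathbb E[\eta_n|\mathcal F_n]=O(\gamma_n),\qquad\mathbb E[|\eta_n|^2|\mathcal F_n]=O(|\nu_n|+\gamma_n^2).$$
So (2) holds near $0$ with $\beta_n=C\gamma_n|\nu_n|$. This is summable by (13), and Proposition 1 applies. $\square$

## Appendix E. Proof of Theorem 3

**The game.** Players 1 and 2 have actions $\pm1$, and players 3 and 4 have actions $0$ and $1$. With $b=7/12$, set
$$u_1=1+\tfrac12\alpha_1\alpha_2,\qquad u_2=1+\tfrac12\alpha_2\big(b(\alpha_4-\alpha_3)-\alpha_1\alpha_3\big),$$
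$$u_3=-\alpha_3,\qquad u_4=\alpha_4(\alpha_1-1).$$
At $x^*$, players 1 and 2 mix uniformly and the others play $0$. This is a quasi-strict equilibrium. In score-difference coordinates, $V^*(\alpha)=(2\alpha_1+\alpha_2,\,2\alpha_2)$, so the noise is non-degenerate.

Players 1 and 2 use $\theta(x)=x^2/2$. For them put $z_i=Y_{i,+1}-Y_{i,-1}$. When $|z_i|\le1$, the mean action under $Q_i$ is $z_i$.

Players 3 and 4 use $\theta(x)=-3x^{1/3}$. For them put $T_j=1+Y_{j,0}-Y_{j,1}$, and let $m_j$ be the weight of action $1$. The first-order condition is $m_j^{-2/3}=T_j-1+(1-m_j)^{-2/3}$. Hence
$$m_j=T_j^{-3/2}+O(T_j^{-4})\qquad\text{as }T_j\to\infty .$$

The mean field $H$ of $(z_1,z_2,T_3,T_4)$ is bounded and Lipschitz. For $|z_1|,|z_2|\le1$ it is
$$\dot z_1=z_2,\qquad\dot z_2=b(m_4-m_3)-z_1m_3,\qquad\dot T_3=1,\qquad\dot T_4=1-z_1.\tag{16}$$

**Step 1: Robust convergence of the mean dynamics.** Use $t=T_3$ as time, and allow an additive error of size at most $t^{-4}$ in the other three equations. Put $s=1-T_4/t$ and
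$$g(k)=b\big((1-k)^{-3/2}-1\big),\qquad\text{so that }g'(0)=7/8 .$$
For small $z$ and $s$, and large $t$,
$$z_1'=z_2+O(t^{-4}),\qquad z_2'=t^{-3/2}\big(g(s)-z_1\big)+O(t^{-4}),\qquad ts'=z_1-s+O(t^{-3}).$$

Introduce
$$h=t^{-1/4},\qquad y=t^{3/4}z_2,\qquad k=s+hy,\qquad\xi=z_1-g(k),\qquad w=(\xi,y,k).$$
Differentiating gives
$$ty'=\frac{g(k-hy)-z_1}{h}+\tfrac34y+O(t^{-9/4}),\qquad tk'=g(k-hy)-k+\tfrac32hy+O(t^{-5/2}).$$
Therefore, up to errors $O(|w|^2+h|w|+t^{-2})$,
$$t\xi'=\frac yh+\frac7{64}k,\qquad ty'=-\frac\xi h-\frac y8,\qquad tk'=-\frac k8 .$$

For $\Lambda=\xi^2+y^2+k^2+h\xi y/8$, we obtain
$$t\Lambda'=-\frac{\xi^2+y^2}8-\frac{k^2}4+\frac7{32}\xi k+O\big(|w|^3+h|w|^2+t^{-2}\big).$$
Since $\frac7{32}|\xi k|\le\frac1{16}\xi^2+\frac{49}{256}k^2$, the quadratic form is at most $-|w|^2/20$. So there are $\delta_0>0$ and $t_0$ such that
$$t\Lambda'\le-\Lambda/30+Ct^{-2}\qquad\text{whenever }|w|\le\delta_0,\ t\ge t_0 .$$

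Start at a time $t_1\ge t_0$. As long as $|w|\le\delta_0$, integration gives
$$\Lambda(t)\le(t_1/t)^{1/30}\big(\Lambda(t_1)+Ct_1^{-2}\big).$$
If $t_1$ is large and $w(t_1)$ is small, this bound keeps $|w|<\delta_0$ forever and forces $w\to0$. Then $z_1,z_2\to0$ and $T_3,T_4\to\infty$. In particular, this holds for all initial states in a small ball $\mathcal B$ about $(0,0,t_*,t_*)$, for a fixed large $t_*$.

**Step 2: The stochastic process.** Let $\omega_n$ be the value of $(z_1,z_2,T_3,T_4)$ in round $n$. Take $\omega_1$ in the ball concentric with $\mathcal B$ of half its radius. We have
$$\omega_{n+1}=\omega_n+\gamma_n\big(H(\omega_n)+O(\varepsilon_n)+U_n\big),$$
where $U_n$ is a martingale difference with $\mathbb E|\gamma_nU_n|^2\le C\gamma_n^2/\varepsilon_n=C\gamma n^{-3/2}$.

Put $W_n=\sum_{j\ge n}\gamma_jU_j$. Doob's inequality on dyadic blocks gives
$$\mathbb E\sup_nn^{1/4}|W_n|^2\le C\gamma\sum_{j\ge0}2^{j/4}2^{-j/2}\le C\gamma .$$
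So, with probability at least $1-C\sqrt\gamma$, we have $|W_n|\le\gamma^{1/4}n^{-1/8}$ for all $n$. We work on this event.

Let $\tilde\omega(\tau)$ interpolate linearly the values $\omega_n+W_n$ at the times $\tau_n$. The noise cancels from its increments. For $\tau\in(\tau_n,\tau_{n+1})$ we have $\tau\le\gamma(1+\log n)$, so for $\gamma\le1/8$,
$$|\tilde\omega'(\tau)-H(\tilde\omega(\tau))|\le C\gamma^{1/4}n^{-1/8}\le C\gamma^{1/4}e^{-\tau}.$$

The third coordinate of $\tilde\omega$ has derivative $1+O(\gamma^{1/4}e^{-\tau})$, so it can serve as the time $t$. For small $\gamma$, we have $\tilde\omega(0)\in\mathcal B$, and the errors in the reparametrized system (16) are at most $t^{-4}$. Step 1 therefore applies to $\tilde\omega$. Since $W_n\to0$, we conclude that $X_n\to x^*$. $\square$
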